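\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rt}[1]{\mathsf{#1}}
\newcommand{\g}[1]{\mathtt{#1}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\lf}{{\leftarrow}}
\newcommand{\rg}{{\rightarrow}}

\begin{document}
\title{Strict Self-Assembly of the Unscaled Sierpinski Triangle and Carpet\\ using the Fewest Hands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many hands are needed to assemble the discrete Sierpinski triangle and carpet without scaling. Chalk, Fernandez, Huerta, Maldonado, Schweller and Sweet assembled the non-tree Sierpinski triangle with 6 hands at scale 1 and with 3 hands at scale 3, and conjectured that 3 hands are necessary. We assemble it with 2 hands at scale 1 and temperature 2. The same authors showed that \emph{near perfect} assembly, in which every intermediate assembly is almost a stage of the fractal, takes at least 3 hands for the triangle and at least 8 for the carpet. They achieved it with 6 hands for the triangle and gave no near perfect construction for the carpet. We meet both lower bounds at scale 1. In our 8-handed system, every finite producible assembly has exactly the shape of a stage of the carpet.
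\end{abstract}

\section{Introduction}

\subsection{Self-Assembly.}
A self-assembling system has a fixed supply of part types and no outside control, so a large structure must be encoded in the local rules by which parts bind. Infinite fractals are a demanding test of such rules. They have features of every size, and they leave very little room in which to measure those features.

\subsection{Tile Assembly Model: How Many Hands?}
In Winfree's abstract tile assembly model (aTAM)~\cite{Win}, square tiles join a seed one at a time. In the two-handed model (2-HAM)~\cite{Can}, any two assemblies that have been built may join. Chalk, Fernandez, Huerta, Maldonado, Schweller and Sweet~\cite{Cha} introduced the $h$-HAM, in which up to $h$ assemblies may join in one step. They called the least $h$ that suffices for a shape its \emph{hand complexity}.

\subsection{Strict Self-Assembly of Discrete Fractals.}
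The tree version of the Sierpinski triangle cannot be strictly assembled in the aTAM~\cite{LLS} or in the 2-HAM~\cite{Can}. For the non-tree version, \cite{Cha} gives a near perfect 6-handed system at scale 1 and a 3-handed system at scale 3, and rules out the aTAM at every scale. That paper also assembles the carpet with two hands at scale 3.

Hendricks and Opseth~\cite{HO} removed the scaling for the carpet, and for every fractal with a 4-sided generator. Hendricks, Opseth, Patitz and Summers~\cite{HOPS} assembled the 3-sided ``U'' fractal with two hands. Becker, Hader and Patitz~\cite{BHP} showed that fractals with sufficiently well connected generators assemble even in the aTAM. These later constructions use the wide contacts between neighboring copies of a stage, which the triangle lacks, and none of them is near perfect.

\subsection{Our Results.}
We give three systems, listed in Table~\ref{tab:results}. Each works at scale 1 and uses the least possible number of hands. The two-handed system shows that the hand complexity of the non-tree triangle is 2, which refutes the conjecture of~\cite{Cha}. The other two close both gaps left there for near perfect assembly. We make no attempt to keep the tile sets small.

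Several ingredients are borrowed. Checking sizes by closing a loop, and leaving a border row empty so that it can be supplied later, are ideas from~\cite{Cha}. Recording the hierarchy of a substitution along the sides of its supertiles goes back to Mozes~\cite{Moz} and Goodman-Strauss~\cite{GS}. Our task is to make sure that no assembly is a dead end, including those that form by mistake.

\begin{table}[ht]
\centering
\caption{The systems of this paper. The number of hands is optimal in each row.}\label{tab:results}
\smallskip
\begin{tabular}{llccccc}
\hline
Fractal & Near perfect? & In \cite{Cha} & Hands & Scale & Temp. & Theorem\\
\hline
Triangle & Yes & 6 hands, scale 1 & 3 & 1 & 2 & \ref{thm:three}\\
Triangle & No & 3 hands, scale 3 & 2 & 1 & 2 & \ref{thm:two}\\
Carpet & Yes & none & 8 & 1 & 4 & \ref{thm:eight}\\
\hline
\end{tabular}
\end{table}

\subsection{Outline.}
Section~\ref{sec:def} gives the model and an addressing scheme shared by all three systems. Section~\ref{sec:tri} treats the triangle and Section~\ref{sec:car} the carpet. Section~\ref{sec:imp} compares the constructions with the lower bounds, and Section~\ref{sec:fut} lists open problems.

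\section{Definitions and Model}\label{sec:def}

\subsection{Tiles and Assemblies}
A \emph{tile type} is a unit square, never rotated, with at most one \emph{glue} on each edge. Every glue has a positive integer \emph{strength}. An \emph{assembly} places tiles on distinct cells of $\mathbb Z^2$, and its \emph{shape} is the set of these cells. Adjacent tiles with equal glues on their common edge form a \emph{bond} of that strength. Unequal glues do not interact. An assembly is \emph{$\tau$-stable} if every cut breaks bonds of total strength at least $\tau$. Assemblies and shapes are considered up to translation.

\subsection{Multiple Handed Tile Assembly Model ($h$-HAM)}
An $h$-HAM system consists of a finite set of tile types and a \emph{temperature} $\tau$. Single tiles are \emph{producible}, and so is every $\tau$-stable union of at most $h$ non-overlapping producible assemblies. As in~\cite{Can,Cha,HO}, a system \emph{self-assembles} an infinite shape if every finite producible assembly can grow, by a sequence of such steps, to a limit with exactly that shape. This notion is also called finite self-assembly.

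\subsection{Sierpinski Shapes}
Put $v_B=(0,0)$, $v_L=(-1,2)$ and $v_R=(1,2)$. The \emph{stages} of the non-tree Sierpinski triangle are
\[
S_0=\{-1,0\}\times\{0,1\},\qquad S_{n+1}=\bigcup_{x\in\{B,L,R\}}(S_n+2^nv_x).
\]
The stages of the Sierpinski carpet are $C_0=\{(0,0)\}$ and $C_{n+1}=\bigcup_x(C_n+3^nx)$, where $x$ ranges over $\{0,1,2\}^2\setminus\{(1,1)\}$. The fractals are $S_\infty=\bigcup_nS_n$ and $C_\infty=\bigcup_nC_n$.

\begin{definition}[Near Perfect Assembly~\cite{Cha}]
Call an assembly \emph{$c$-close} to a stage if its shape is that stage with at most $c$ cells removed. A system that self-assembles a fractal does so \emph{near perfectly} if, for some constant $c$, every stage has a producible assembly $c$-close to it, and every finite producible assembly is $c$-close to some stage.
\end{definition}

\subsection{Addresses}
In both recursions we call the index $x$ a \emph{letter}, and the corresponding copy the \emph{child $x$}. In the triangle, \emph{corner $x$} is the corner lying in child $x$, and \emph{side $x$} is the side opposite corner $x$. The carpet has four \emph{corner letters} and four \emph{edge letters}. We write $o$ for the letter of the child at the origin.

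A letter $x$ \emph{creates} side $i$ if side $i$ of child $x$ does not lie along side $i$ of its parent. In the triangle, $x$ creates only side $x$. In the carpet, every letter creates at least one horizontal side and at least one vertical side.

Fix a finite set of symbols called \emph{roots}, some of which are declared \emph{hollow}. An \emph{address} is a word $\omega=x_1\cdots x_m\rho$ of $m\ge0$ letters followed by a root, which does not end in $o\rho$ if $\rho$ is hollow. Child $x$ of an object with address $\omega$ gets the address $x\omega$.
\begin{itemize}
\item The \emph{state} $\kappa(\omega)$ is $\omega$ with all but the first occurrence of each letter deleted.
\item The \emph{label} $\lambda_i(\omega)$ of side $i$ is the state of the suffix that follows the first letter creating $i$. It is $\bot$ if there is no such letter.
\item The \emph{type} of $\omega$ consists of its state and its labels.
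\end{itemize}
There are finitely many types. The state $\kappa(uv)$ depends only on $u$ and $\kappa(v)$. Consequently:
\begin{equation}\label{eq:child}
\begin{gathered}
\text{the type of $x\omega$ depends only on $x$, on $\kappa(\omega)$,}\\
\text{and on $\lambda_i(\omega)$ for the sides $i$ not created by $x$.}
\end{gathered}
\end{equation}
The next lemma shows that children whose labels agree always have a common parent.

\begin{lemma}\label{lem:parent}
Suppose an address $\omega_q$ is given for each corner $q$, and that all of them have the same state. Suppose that for each side $i$, the addresses at its two ends give it the same label $\ell_i$. Then some address has this state and has label $\ell_i$ on every side $i$.
\end{lemma}

\begin{proof}
Read an address with the given state from left to right. List the sides $i_1,i_2,\dots$ in the order in which they are first created, putting sides that are never created last. Up to ties, the order depends only on the state. We can break ties so that consecutive sides meet at a corner. This is automatic for the triangle. For the carpet, the first letter leaves uncreated either one side or two adjacent sides, so the list can go around the square. If there is no letter, all sides are tied.

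Suppose $\omega$ has the given state and the required labels on $i_1,\dots,i_r$. Let $\omega'$ be the address at the corner between $i_r$ and $i_{r+1}$. If $\ell_{i_r}=\bot$, then both addresses have label $\bot$ on $i_{r+1}$, and $\omega$ serves for $r+1$.

Otherwise write $\omega=uv$ and $\omega'=u'v'$, where $u$ and $u'$ end at the first letter creating $i_r$. Then $\kappa(v)=\ell_{i_r}=\kappa(v')$. Hence $uv'$ has the same state as $\omega$ and the same labels on $i_1,\dots,i_r$. Its label on $i_{r+1}$ is that of $\omega'$. Finally, $uv'$ is an address: either $v'$ contains a letter and $uv'$ ends as $\omega'$ does, or $v'=v$. The lemma follows by induction on $r$.
\end{proof}

In the triangle, let $x,y,z$ be the three letters in any order. Children $x$ and $y$ of $\omega$ touch at the middle of side $z$. We give this contact the \emph{junction name}
\[
J_z(\omega)=(z,\kappa(\omega),\lambda_z(\omega)).
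\]
The contact is at corner $y$ of $y^jx\omega$ for every $j\ge0$. Its name can be read from the type of that address, whose labels on sides $x$ and $z$ are $\kappa(\omega)$ and $\lambda_z(\omega)$.

\section{Strict Self-Assembly of the Discrete Sierpinski Triangle}\label{sec:tri}
We begin with the near perfect construction, which is the simpler one. In both constructions a \emph{port} is a glue of strength 1.

\subsection{3-Handed Assembly of the Sierpinski Triangle}

\begin{theorem}\label{thm:three}
Some 3-HAM system of temperature 2 assembles $S_\infty$ near perfectly at scale 1.
\end{theorem}

\begin{proof}\leavevmode
\paragraph{Tile Set.}
Use one root $\rho$, which is hollow. We take child $B$ of $\rho$ to be $\rho$ again. For each type there is a $2\times2$ \emph{block} of four tile types. They are joined along the path top left, bottom left, bottom right, top right, by strength-2 glues used nowhere else.

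If the address is $y^jx\omega$ with $x\neq y$, then corner $y$ carries the port $J_z(\omega)$, where $z$ is the third letter. We say that this port has \emph{role} $x$. It faces the block position at offset $v_y-v_x$. It lies on the top left tile if $y=L$, on the top right tile if $y=R$, and on a bottom tile if $y=B$. If the address is $y^j\rho$, corner $y$ gets the port it would have in the word $y^jB\rho$, which is no port when $y=B$.

A \emph{triangle} of level 0 and address $\omega$ is a connected part of the block of $\omega$. A triangle of level $n+1$ consists of its three children of level $n$, placed as in $S_{n+1}$ and bonded at their three junctions. Such a ring is stable, so complete triangles of every level and address are producible. We show by induction on size that every finite producible assembly is a triangle.

\paragraph{Attachments.}
If two of the assemblies in a step share a strength-2 bond, we may combine these two first. They hold disjoint parts of one block. A block in a triangle of positive level contains at least two of its (at most three) port tiles. So one of the two assemblies has level 0, and the union is a triangle.

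Now suppose only ports match. Stability requires a cycle of bonds through two or three triangles. Let the $i$th triangle on the cycle have $s_i$ blocks along a side and bottom block at $p_i$. The cycle enters it at a corner $x_i$ and leaves it at a corner $y_i\ne x_i$. A port at corner $y$ with role $x$ can only match a port at corner $x$ with role $y$. Hence
\[
y_i\neq x_{i+1},\qquad p_i+s_iv_{y_i}=p_{i+1}+s_{i+1}v_{x_{i+1}},\qquad\text{and so}\qquad \sum_i s_i(v_{y_i}-v_{x_i})=0 .
\]
If two summands are parallel, then all are, and two consecutive ones point in opposite directions. This gives $y_i=x_{i+1}$, a contradiction. So there are three summands, no two parallel. Their sum can vanish only if the $s_i$ have a common value $s$ and the pairs $(x_i,y_i)$ are the three arcs of a directed cycle on $\{B,L,R\}$.

Let $z_i$ be the letter other than $x_i$ and $y_i$. Then $x_{i+1}=z_i=y_{i-1}$, so both ports of triangle $i$ on the cycle have role $z_i$. Its address is therefore $z_i\omega_{z_i}$ for some $\omega_{z_i}$, where we read $\rho$ as $B\rho$. Also $p_i-sv_{z_i}$ does not depend on $i$, so the triangles are placed as the children of one stage. Their junction names match. By Lemma~\ref{lem:parent} and~\eqref{eq:child}, they have the types of the children of a single address. Thus the union is a triangle.

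\paragraph{Infinite Assembly.}
Any triangle can be completed and then joined to its two siblings. Repeating this leads to the address $\rho$. From then on the assembly is always child $B$, and the limit is $S_\infty$.

A block that contains both of its top tiles is complete. In a triangle of positive level, only the blocks at corners $L$ and $R$ can fail this, and each lacks at most two tiles. So every triangle is $4$-close to a stage.
\end{proof}

\subsection{2-Handed Assembly of the Sierpinski Triangle}

\begin{theorem}\label{thm:two}
Some 2-HAM system of temperature 2 self-assembles $S_\infty$ at scale 1.
\end{theorem}

\begin{proof}\leavevmode
\paragraph{Overview.}
Triangles are built without their top rows. The top row of child $B$ grows instead from the bottom of child $L$, as a periodic \emph{ray}. Child $R$ binds at once to $L$ and, by a \emph{hook}, to the tip of the ray. This forces $L$ and $R$ to have the same size, and it stops the ray. Child $B$ then binds underneath by its two top corners. Each step takes two hands.

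A ray cannot count, so it may pass the place where $R$ should have caught it. Such an assembly must still be able to grow into $S_\infty$. We absorb it as a \emph{guest} into a larger assembly with a slot of the right size (Figure~\ref{fig}). To enter at the right offset, the guest first grows a triangle under its ray, called its \emph{arm}, whose width is a power of two. Arms and hosts are themselves built with rays. We therefore use six copies of the construction, called \emph{colors}. A guest of color $c\in\mathbb Z_6$ has an arm of color $c+1$ and a host of color $c+2$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.85,yscale=0.7,every node/.style={font=\small}]
\begin{scope}[shift={(-8.5,2)}]
\draw[fill=gray!20] (-2,4)--(0,4)--(-1,2)--cycle;
\draw[fill=gray!20] (0,4)--(2,4)--(1,2)--cycle;
\draw[dashed] (-1,2)--(0,0)--(1,2);
\draw[very thick,->] (-1,2)--(0.95,2);
\node at (-1,3.3) {$L$}; \node at (1,3.3) {$R$}; \node at (0,1.2) {$B$};
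\node at (0,2.35) {ray}; \node at (1.7,2) {hook};
\end{scope}
\draw[fill=gray!20] (-4,8)--(0,8)--(-2,4)--cycle;
\draw[fill=gray!20] (0,8)--(4,8)--(2,4)--cycle;
\draw[fill=gray!20] (0,4)--(2,4)--(1,2)--cycle;
\draw[fill=gray!20] (-2,4)--(-1,4)--(-1.5,3)--cycle;
\draw[fill=gray!20] (-1,4)--(0,4)--(-0.5,3)--cycle;
\draw[fill=black!65] (-1.5,3)--(-0.5,3)--(-1,2)--cycle;
\draw[fill=gray!50] (-1,2)--(1,2)--(0,0)--cycle;
\draw[very thick] (-2,4)--(2,4) (-1.5,3)--(-0.5,3) (-1,2)--(1,2);
\node at (0,8.4) {$\rt C$ frame};
\node[right] at (1.7,3.1) {hanging triangle};
\node[left] at (-1.9,3.5) {$\rt K'$ tower};
\node[left] at (-1.4,2.5) {guest};
\node at (0,1.4) {arm};
\end{tikzpicture}
\caption{A frame (left) and a loaded capped piece (right).}\label{fig}
\end{figure}

\paragraph{Units.}
A \emph{unit} is a copy of $S_3$. We write its cells as (column, row), both numbered $0,\dots,15$ from the top left. Its \emph{lid} is row 0 together with $(7,1)$ and $(8,1)$. The rest is its \emph{body}. In this proof a triangle of \emph{level} $n$ is a copy of $S_{n+3}$. It has $2^n$ \emph{tiers} of units, with $2^n$ units in the top tier.

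Fix a spanning tree of the body such that deleting the \emph{center} $(5,8)$ leaves three \emph{branches}. One contains the left half of row 1, one contains the right half, and the \emph{bottom branch} consists of rows 9 to 15. This is possible because the two upper children of $S_3$ meet row 8 at its ends $(4,8)$ and $(11,8)$.

We describe an even color. An odd color is its mirror image, except that all colors use the same spanning tree of the body. Left and right are always meant in the orientation of the color under discussion.

\paragraph{Blocks.}
A \emph{block} is a body with at most one \emph{tail}, of one of two kinds.
\begin{itemize}
\item A \emph{hook} starts below $(7,15)$. It is the path $(15,0),(14,0),\dots,(8,0),(8,1),(7,1)$ in the lid of the unit below and to the left.
\item A \emph{ray} starts below $(8,15)$, at cell $(0,0)$ of the unit below and to the right. It runs to the right along row 0 through any number of lids. In each lid it has the side branch $(8,0),(8,1),(7,1)$.
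\end{itemize}
A block is thus a tree. Each of its edges carries a strength-2 glue of its own, except that a ray reuses its tile types after the first lid. Each lid of a ray, including the first, comes in an \emph{ordinary} and a \emph{spare} version. An ordinary lid may be followed by either version, and a spare lid only by a spare lid. To arrange this, the first cell of a lid has one tile type for each permitted predecessor.

\paragraph{Ports.}
A port has a name and a color, and both must agree for a match. On a block of color $c$, a port has color $c$ unless it is marked $+$, $-$ or $--$, meaning $c+1$, $c-1$ or $c-2$.

\emph{North ports} ($\up$) lie on row 1 of a body, and \emph{south ports} ($\dn$) on row 0 of a lid. The name determines the column, counted in the orientation of the port's color:
\[
\g f,\g u:0;\qquad J_R,\g p,\g x,\g k:1;\qquad \g e:2;\qquad \g z:3;\qquad \g d:10;\qquad \g m:11;\qquad J_L,\g t,\g q:14.
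\]
\emph{Side ports} ($\lf$, $\rg$) face outward at the two ends of row 1. A \emph{catch} is a port on the north edge of $(7,1)$ in a hook, or on the south edge of $(7,0)$ in every ordinary lid of a ray. Catches use glues distinct from all other ports. With these conventions, any match aligns the units of the two assemblies.

There are five roots $\rt M,\rt W,\rt T,\rt X,\rt O$ that are not hollow, and three hollow roots $\rt K,\rt K',\rt C$. Each color has a block for every address except the four one-symbol addresses $\rt O,\rt K,\rt K',\rt C$. Its corners are equipped as follows, for $j\ge0$.
\begin{itemize}
\item Corner $L$ of $L^jB\omega$ has $J_R(\omega)\up$. Corner $L$ of $L^jR\omega$ has $J_B(\omega)\lf$.
\item Corner $R$ of $R^jB\omega$ has $J_L(\omega)\up$. Corner $R$ of $R^jL\omega$ has $J_B(\omega)\rg$.
\item $B^jL\omega$ has a ray with $J_R(\omega)\dn$ on its first lid. $B^jR\omega$ has a hook with $J_L(\omega)\dn$. Both have the catch $J_L(\omega)$.
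\end{itemize}
Table~\ref{tab:roots} gives corner $L$ of $L^j\rho$, corner $R$ of $R^j\rho$, and the tail of $B^j\rho$. For hollow $\rho$, its last column instead gives the ports that replace $J_R(\rho)\dn$ and $J_L(\rho)\dn$ on the tails of $B^jL\rho$ and $B^jR\rho$. In addition:
\begin{itemize}
\item Every body has $\g d\up$.
\item Every ray has $\g m^+\dn$ on its first lid, and $\g e^+\dn$ and $\g f^+\dn$ on each spare lid.
\end{itemize}

\begin{table}[ht]
\centering
\caption{Ports of the roots. South ports of a ray lie on its first lid unless stated otherwise. A \emph{special hook} has the catch $\g w$ and the ports $\g t\dn$, $\g z^-\dn$, $\g u^-\dn$.}\label{tab:roots}
\smallskip
\begin{tabular}{llll}
\hline
Root & Corner $L$ & Corner $R$ & Tails\\
\hline
$\rt M$ & dent, $\g e\up$ & $\g m\up$ & special hook\\
$\rt W$ & dent, $\g z\up$ & $\g b\rg$ & ray with $\g p\dn$ and catch $\g w$\\
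$\rt T$ & $\g p\up$ & $\g t\up$ & special hook\\
$\rt X$ & $\g x\up$ & $\g a\rg$ & ray with $\g x\dn$ and catch $\g w$\\
$\rt O$ & $\g x\up$ & $\g t\up$ & none\\
\hline
$\rt K$ & $\g k\up$ & $\g q\up$ & ray: $\g k\dn$, $\g u^{--}\dn$; \ hook: $\g q\dn$, $\g d^{--}\dn$\\
$\rt K'$ & $\g k\up$ & $\g b\rg$ & as for $\rt K$\\
$\rt C$ & $\g t^-\up$, $\g a\lf$ & $\g t\up$, $\g a^-\rg$ & ray: $\g k\dn$, $\g u\dn$, also $\g e\dn$ on every ordinary lid and\\
 & & & $\g f\dn$ on every ordinary lid but the first; \ hook: $\g m\dn$\\
\hline
\end{tabular}
\end{table}

A \emph{dent} means that the leaf $(0,1)$ is omitted from the body, and that $(1,1)$ has a port $\g y$ on its left edge. Each color has two further tile types that can fill a dent. Both have $\g y$ on the right edge. The \emph{key} also has $\g f\up$ and $\g b\lf$. The \emph{plug} also has $\g u\up$.

Addresses with the same type and the same catch receive the same ports, and we give them the same block. So the tile set is finite.

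\paragraph{Pieces.}
We now list the assemblies that can form. A block in them may be incomplete: it is a finite subtree containing the center and every tile needed for the bonds described. A dent under a lid may hold the key or plug that binds there.

\smallskip\noindent\emph{Towers.}
A \emph{tower} of level 0 and address $\omega$ is a block with the type of $\omega$. A \emph{frame} of level $n\geq1$ and address $\omega$ consists of full towers $L\omega$ and $R\omega$ of level $n-1$, bonded by their side ports and their catches. The ray and the hook then form a \emph{line}, which fills the top row of the missing child $B$. A tower of level $n\ge1$ is a frame, possibly with a tower of level $n-1$ bonded under the line by both top corners. The lower tower has address $B\omega$, except that it has address $\rt K$ if $\omega\in\{\rt K,\rt K'\}$, and is absent if $\omega=\rt C$. A tower is \emph{full} if it continues down to level 0. The tail of its last block is then called \emph{free}, as long as it is not part of a line and not bonded by $\g z$.

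\smallskip\noindent\emph{Hanging triangles.}
These occur only inside larger pieces. A \emph{carrier} for color $c$ is the line of a $\rt C$ frame of color $c$, or a free ray of color $c-1$. In the orientation of $c$, either one has $\g m\dn$ at its right end. An $\rt M$ tower bonded to a carrier by $\g m$ and $\g e$ is a \emph{hanging triangle}. Given a full hanging triangle of level $m$ with a key in its last dent, we get one of level $m+1$ as follows. Bond a full $\rt W$ tower of level $m$ on its left by $\g b$ and $\g w$, and possibly a $\rt T$ tower of level $m$ underneath by $\g p$ and $\g t$. The result is full if the $\rt T$ tower is present and full.

\smallskip\noindent\emph{Armed towers.}
An \emph{armed tower} of color $c$ is a full tower of color $c$ whose free ray carries a hanging triangle of color $c+1$, its \emph{arm}.

\smallskip\noindent\emph{Capped pieces.}
A \emph{capped piece} of color $c$ is a $\rt C$ frame of some level $n+1$ with a hanging triangle of level at most $n$, both of color $c$. If the hanging triangle has level $r=n-1\geq1$, a $\rt K'$ tower of level $r$ may be bonded on its left by $\g k$ and $\g b$.

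Suppose this tower is present, its lowest frame has level $k+1$, and the hanging triangle is full. Then the piece may be \emph{loaded} with an armed tower of color $c-2$ and level $k$, whose arm has level $r$ and ends in a $\rt W$ tower. The tower, called the \emph{guest}, fills the slot under the $\rt K'$ tower and is bonded there by $\g d$. The arm is bonded by $\g z$ to the hook of the hanging triangle, as in Figure~\ref{fig}.

A capped piece is \emph{finished} if its hanging triangle has level $n$ and is full, or if it is loaded and the arm is full. It then occupies a whole triangle of level $n+1$, and it has a free special hook at the bottom.

\smallskip\noindent\emph{Axis pieces.}
An \emph{axis frame} of color $c$ consists of a finished capped piece whose free hook has color $c$, and a full $\rt X$ tower of color $c$ and the same level, bonded by $\g a$ and $\g w$. It is shaped like a frame. It has $\g x\up$ and $\g t\up$ of color $c$ at its outer top corners, and $\g x\dn$ and $\g t\dn$ at the ends of its line. An \emph{axis piece} is a stack of axis frames of one color and consecutive levels, bonded by these ports, possibly with an $\rt O$ tower under the last line.

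\smallskip\noindent\emph{Fragments.}
A finite subtree of a block that avoids the center lies in one branch, where we count the tail as part of the bottom branch. If it lies in the bottom branch, we regard it as a tower of level 0 whose top is missing, and it may be armed. Otherwise we call it a \emph{scrap}.

\smallskip
A \emph{piece} is a key, a plug, a scrap, a tower, an armed tower, a capped piece or an axis piece. Every single tile is a piece.

\paragraph{Attachments.}
We show that whenever two pieces $P$ and $Q$ combine, the result is a piece. It follows that every finite producible assembly is a piece.

\smallskip\noindent\emph{Step 1: a strength-2 bond.}
Of the two tiles joined, consider the one farther from the center of its block. Its piece lacks that center, so it is a fragment. If the fragment has no arm, it merely enlarges a block of the other piece. If it has an arm, it contains the $\g m^+$ tile of the first lid. The ray in the other piece then stops before its first catch. So that ray is the free ray of a tower without an arm, and the result is an armed tower.

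From now on, $P$ and $Q$ are joined by at least two pairs of matching ports.

\smallskip\noindent\emph{Step 2: $Q$ is a key, a plug or a scrap.}
An unbonded $\g b\rg$ faces a unit in which its piece has no tile. So a key can bind only by $\g y$ and $\g f$, and a plug only by $\g y$ and $\g u$. Either way it fills a dent under a lid.

A scrap cannot bind. Its $\g y$ port could only match a single key or plug. If it has two north ports, they are $\g d$ and another port of the same color in columns 8 to 15. A hook with $\g d\dn$ has no other port of that color. If it uses a north port and a side port, then $P$ has an unbonded side port facing a unit where $P$ has a lid. This must be the $\g b$ of a key under a carrier. But a scrap with $\g b\rg$ has no north port except $\g d$, and a carrier has no $\g d\dn$.

\smallskip\noindent\emph{Step 3: the open ports.}
Assume now that neither piece is a key, a plug or a scrap. Then $\g y$, $\g f$ and $\g u$ cannot be used. A north port under a tile cannot be used. A south port over a body cannot be used, since two centers would collide. The catch of a ray cannot be used in a lid whose cell $(8,0)$ is occupied, since a hook that makes one of two matches contains that cell. The remaining unbonded ports, which we call \emph{open}, are among the following.
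\begin{enumerate}
\item[(a)] North ports and side ports in the top tier.
\item[(b)] South ports on lids with no body beneath them, and the catch of a free hook or of a free ray with no arm.
\item[(c)] The $\g b$ of a key in the last dent of a hanging triangle.
\item[(d)] The ports $\g z\up$ and $\g d\up$ on the last $\rt W$ tower of an arm.
\item[(e)] The side ports at the top corners of a guest, and the catch of the hook that holds its arm.
\end{enumerate}

In a loaded piece of color $c$, the guest, the $\rt K'$ tower, the hanging triangle and the arm are joined in a cycle of bonds around a hole. The ports (d), the catch in (e), and the side port at corner $R$ of the guest face the inside of this cycle. All other open ports face the outside. The other piece is connected, so it cannot use both kinds.

It cannot use two inside ports either. The ports $\g d$ have color $c-1$, and can be matched only once, by a tower or an unloaded capped piece of color $c+1$. The catch can be matched only by a tower of color $c$. None of these pieces has a side port of the guest's color $c-2$. The same holds when the loaded piece is part of an axis piece. We therefore stop counting the inside ports as open.

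Two facts can now be read from the list of pieces.
\begin{itemize}
\item[(D)] A piece has at most one open $\g d\dn$. If its color is $c$, the piece is a tower or an unloaded capped piece of color $c+2$.
\item[(H)] A piece has at most one free hook, and at most one special hook with open ports. If the latter has color $c$, then the piece is a tower, an unloaded capped piece or an axis piece of color $c$, or an armed tower of color $c-1$, or a loaded piece of color $c+1$.
\end{itemize}

\smallskip\noindent\emph{Step 4: a port of kind (d) is used.}
Say it belongs to $Q$, an armed tower of color $c$. It is matched by $\g z\dn$ on a hook of color $c+2$, or by $\g d\dn$ on a hook of color $c+3$. By (D) and (H), $P$ offers only one such port. In the tier of this hook and below, $P$ has no open north port, side port or ray catch. So the second match uses the top tier of $Q$, where all ports have color $c$ or $c-1$.

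By (D) and (H), the blocks of $P$ have colors $c+1$, $c+2$ or $c+3$. Those of color $c+1$ form a full tower with a ray at the bottom. Such a tower has no open port on a hook and no $\g a^-$. Hence the only possible open south or side port of $P$ with color $c$ or $c-1$ is a $\g d^{--}\dn$ on a hook of color $c+2$. It follows that $P$ is an unloaded capped piece of color $c+2$ with a $\rt K'$ tower, and that the matches are $\g z$ and $\g d$.

Let the $\rt K'$ tower have level $r$, and let its lowest frame have level $k+1\le r$. The $\g z$ match is lower than the $\g d$ match. The line under the last $\rt W$ tower of the hanging triangle, if any, is level with the highest line of the $\rt K'$ tower. So the $\g z$ match is not on that line. It is therefore on a free hook, and the hanging triangle is full. Comparing heights shows that the tower of $Q$ has level $k$.

Let the arm have level $m$. Its far end lies under the hook, so the tower is displaced from the slot by $|2^r-2^m|$ units. If $m\neq r$, this is at least $2^{r-1}\ge2^k$, the width of the slot, and the $\g d$ match is impossible. Thus $m=r$, and the result is a loaded piece.

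\smallskip\noindent\emph{Step 5: all other cases.}
Name the pieces so that the top of $P$ is at least as high as the top of $Q$. Then no north port of $P$ is used. An open side port of $Q$ below its top tier is on a key or at corner $L$ of a guest. It could only match a port at a corner $R$, and the open ports of that kind in $P$ are too high.

Suppose a hook of $Q$ catches a ray of $P$. Then $P$ is a tower whose open south ports lie below the top tier of $Q$. The second match therefore joins side ports of the two top tiers, and we exchange the names $P$ and $Q$.

We may thus assume that each of the two matches uses the top tier of $Q$ or the catch of its ray. There are four cases.

\smallskip\noindent(i) \emph{A port $\g d$ of color $c$ is used.}
By (D), $P$ has color $c+2$. In this tier it has no open side port. Its other open south ports have color $c+2$ or $c+3$, or are a $\g z$ of color $c+1$. Its catch has color $c+2$. The top ports of $Q$ have colors $c-1$, $c$ or $c+1$, and a $\g z$ among them has color $c$, as does a ray catch. So there is no second match. We ignore $\g d$ in the remaining cases.

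\smallskip\noindent(ii) \emph{The ray of $Q$ is caught.}
First suppose the catch is a junction name. Then $P$ is a full tower, and the second match joins side ports. The towers have equal heights, and the hook lies to the right of the start of the ray. So $Q$ and $P$ are placed as children $L$ and $R$ of one triangle. Their side ports and tails show that their addresses have the forms $L\omega_L$ and $R\omega_R$, with $J_B(\omega_L)=J_B(\omega_R)$.

The bottom block of $Q$ was defined from some address $B^jL\omega_B$. Its type gives $J_R(\omega_B)=J_R(\omega_L)$, and its catch gives $J_L(\omega_B)=J_L(\omega_R)$. By Lemma~\ref{lem:parent} and~\eqref{eq:child}, the result is a frame.

Now suppose the catch is $\g w$, of color $c$. Then $Q$ has address $B^j\rt W$ or $B^j\rt X$, and $P$ has a free special hook of color $c$. By (H), $P$ has no open south port of color $c$ that is $\g z$, $\g x$, or a junction name with root $\rt W$ or $\rt X$. So the second match uses a side port, and $j=0$.
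\begin{itemize}
\item If the address is $\rt W$, its $\g b$ meets the key of the hanging triangle that owns the hook. The heights agree, so the hanging triangle gains a level. In a capped piece it still fits, because no key binds under the first lid of the line.
\item If the address is $\rt X$, then by (H) its $\g a$ can only meet a top corner of a capped piece. If that piece is loaded, it is finished. Otherwise its height is $2^n+2^m$ tiers, where $m\le n$ is the level of its hanging triangle. This equals the height of $Q$, a power of two, so $m=n$ and the piece is again finished. The result is an axis frame.
\end{itemize}

\smallskip\noindent(iii) \emph{No catch is used, and a side port is used.}
Both matches cannot be side matches, since two open side ports in one tier of a piece face away from each other. So $P$ has an open side port and an open south port in the same tier. These belong to a key and to its carrier. Then $Q$ has $\g b\rg$ and a north port other than $\g d$, so its address is $\rt W$ or $\rt K'$. A carrier has no $\g z\dn$. Hence $Q$ is a $\rt K'$ tower, bonded by $\g k$ to the first lid of the line of a $\rt C$ frame. The widths of $Q$, of the hanging triangle and of the line satisfy $2^r+2^m=2^n$. So $r=m=n-1$, and the result is a capped piece.

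\smallskip\noindent(iv) \emph{Two north ports are used.}
By (H) they are not both named $\g t$. The pairs that can occur on the top of $Q$, and the places where $P$ can have both partners open in one tier, are these:
\begin{center}
\begin{tabular}{lll}
Ports & Top of $Q$ & Place in $P$\\
\hline
$J_R(\omega),J_L(\omega)$ & $B\omega$ & the lowest line of a tower, possibly inside a larger piece\\
$\g p,\g t$ & $\rt T$ & the line under the last $\rt W$ tower of a hanging triangle\\
$\g k,\g q$ & $\rt K$ & the lowest line of a $\rt K$ or $\rt K'$ tower\\
$\g x,\g t$ & $\rt O$ or axis frame & the lowest line of an axis piece\\
$\g e,\g m$ & $\rt M$ & a carrier with no hanging triangle
\end{tabular}
\end{center}
In the first four rows the south ports lie in the first and last lids of the line, so $Q$ has exactly the width of the line. In the first row, \eqref{eq:child} shows that $Q$ has the type of the missing child. In the last row, $Q$ becomes a hanging triangle. The result is a piece in every row, which completes the analysis of attachments.

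\paragraph{Infinite Assembly.}
By induction on the level, frames of every address and every level $n\geq1$ are producible. So are full towers of every level and every address that is not a hollow root, except $\rt O$ at level 0. In the inductive step we give child $L$ the catch $J_L(\omega)$, and grow its ray exactly to the hook of child $R$. These towers and frames supply all the partners needed below. Whenever a missing tile of a block is needed, we add it by its strength-2 glue.

We show that every piece can grow into an axis piece.

\smallskip\noindent\emph{Capped pieces.}
If there is no $\rt K'$ tower, complete the hanging triangle. Then add a key, a $\rt W$ tower and a full $\rt T$ tower, repeatedly, until the piece is finished. If there is a $\rt K'$ tower of level $r$ but no guest, complete the hanging triangle and load a guest. An $\rt X$ tower of the right level and color will do, with an arm built from $\rt M$, $\rt W$ and $\rt T$ towers of level $r-1$. If the piece is loaded, complete the arm. In each case, an $\rt X$ tower then attaches to make an axis frame.

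\smallskip\noindent\emph{Towers with a free ray, armed or not.}
Let the color be $c$ and the level $k$. If there is no arm, add spare lids and attach an $\rt M$ tower of color $c+1$. Complete the arm. Then repeatedly extend the ray, if necessary, to the far end of the arm, and add a key, a $\rt W$ tower and a full $\rt T$ tower. Eventually the arm has a level $r>k$ and the ray covers only its first half.

Separately, in color $c+2$, build a capped piece from a $\rt C$ frame of level $r+2$, a full $\rt M$ tower of level $r$, a key, and a $\rt K'$ tower with frames of levels $r,r-1,\dots,k+1$. The two pieces bind by $\g d$ and $\g z$ without overlap, giving a loaded piece.

\smallskip\noindent\emph{Other towers.}
Unless the address is a hollow root, first make the tower full. We may assume that it has no free ray, so its address does not begin with $L$. If the address is $B\omega$, attach a frame $\omega$ on top. If it is $R\omega$, attach a tower $L\omega$. The address gets shorter, so repeating this leads to a free ray or to a root.

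A $\rt K$ tower attaches under a $\rt K'$ frame. A tower with address $\rt M$, $\rt T$, $\rt K'$ or $\rt C$ becomes part of a capped piece by the attachments that define capped pieces. An $\rt O$ tower has level $n\ge1$. It attaches under the axis frame built from a $\rt C$ frame of level $n$, an $\rt M$ tower of level $n-1$ and an $\rt X$ tower of level $n$.

\smallskip\noindent\emph{Remaining pieces.}
A fragment first grows into its block. A key or plug attaches to a suitable capped piece.

\smallskip
Finally, take an axis piece and extend it downward until it ends in a full $\rt O$ tower. Complete all bodies and lids, letting the ray of each guest grow until it meets the hook. Fill each remaining dent with a plug. This is possible because such a dent lies under the first lid of a $\rt C$, $\rt K$ or $\rt K'$ line, or under a special hook, and in each case the required $\g u\dn$ is there. The shape is now a stage of the triangle without the lids of its top tier. A completed axis frame of the next level attaches on top, supplies these lids, and gives the next stage in the same form. Repeating this forever yields exactly $S_\infty$.
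\end{proof}

\section{Strict Self-Assembly of the Discrete Sierpinski Carpet}\label{sec:car}
A loop of three triangles forces equal sizes, but a loop of eight squares need not. We therefore bond neighboring squares at both ends of their common side. A counting argument shows that any other stable arrangement needs more than eight hands.

\begin{theorem}\label{thm:eight}
Some 8-HAM system of temperature 4 self-assembles $C_\infty$ at scale 1 so that the shapes of its finite producible assemblies are exactly the stages $C_n$. In particular, the assembly is near perfect.
\end{theorem}

\begin{proof}\leavevmode
\paragraph{Tile Set.}
Use one root $\rho$, which is hollow. Child $o$ of $\rho$ is $\rho$ again, and in assigning ports we read the address $\rho$ as $o\rho$. The \emph{role} of an address is its first letter.

The address $x\omega$ has two ports on each side that it shares with a sibling $y$, one at each end. We call these four its \emph{own} ports. The name of such a port records:
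\begin{itemize}
\item the pair $\{x,y\}$, and which end of the side the port is at;
\item the state $\kappa(\omega)$;
\item the label in $x\omega$ of the perpendicular side at that end.
\end{itemize}
The sibling $y\omega$ has the same perpendicular labels, so its facing ports have the same names. If $q$ is a corner letter, then $q\omega$ also \emph{inherits} the ports of $\omega$ located at corner $q$. Inherited ports lie on sides without own ports, at most one on each side.

The ports depend only on the type. Indeed, $q$ does not create the two sides at corner $q$, so $q^jx\omega$ and $x\omega$ have the same labels there. These labels and the letter $x$ determine the names of the inherited ports.

There is one tile type for each type of address. The glue on an edge is the set of ports on that side, and its strength is the size of the set.

A \emph{square} of level 0 is a tile. A square of level $n+1$ and address $\omega$ consists of its eight children of level $n$. A square of level $n$ has shape $C_n$, and its unbonded ports are those of its address, placed on its corner tiles. Neighboring children are joined with total strength 2. So the ring of eight is 4-stable, and every square is producible.

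\paragraph{Attachments.}
Consider a 4-stable union of $N$ squares of any levels, with $2\le N\le8$. We show that it is a square. Each of the $N$ squares has at least four bonded ports. In particular, a square with an edge role has all its ports bonded.

Two bonded squares lie side by side and are flush at the corner where the port is. So if $A'$ is bonded to the west or south side of $A$, the center of $A'$ has a smaller coordinate sum than the center of $A$. A square that minimizes this sum therefore has two bonded ports on its north side, two on its east side, and none elsewhere. Its role is southwest. By symmetry we find four \emph{extreme} squares, one for each corner role. Each has all its own ports bonded and no inherited port bonded.

Call a side \emph{saturated} if it belongs to a square $A$ with a corner role and has two bonded ports. If both are bonded to one square, that square has the same size as $A$ and the neighboring edge role. We then say that the two squares are \emph{doubly bonded}. Otherwise we call the side \emph{split}.

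At a split side there are two neighbors, flush with its two ends. They do not overlap, so both are smaller than $A$. Let $A'$ be one of them. The side of $A'$ facing $A$ lies entirely against $A$, so exactly one port on it is bonded. By the name of that port, $A'$ has an address $q^jy\omega$ with $y$ an edge letter. If $j=0$, then $A'$ has an edge role and an unbonded port, which is impossible. So $A'$ has the corner role $q$, and the port is inherited.

The address $y\omega$ has exactly one port at each corner, so $A'$ has exactly five ports. It follows that $A'$ has a saturated side, that it is not extreme, and that it arises in this way from only one split side.

Let $\sigma$ be the number of split sides. We have found $4+2\sigma$ squares with corner roles, and they have at least $8+2\sigma$ saturated sides. At least $8+\sigma$ of these are doubly bonded to squares with edge roles, each of which accounts for at most two. Hence
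\[
8\ \ge\ N\ \ge\ 4+2\sigma+\frac{8+\sigma}{2}.
\]
So $\sigma=0$ and $N=8$. The union consists of the four extreme squares and four squares with edge roles, doubly bonded in a ring. They have equal sizes and are placed as the children of one stage.

Write their addresses as $x\omega_x$. The port names show that all the $\omega_x$ have the same state. They also show that the three squares along each outer side agree on the label of that side. By Lemma~\ref{lem:parent} and~\eqref{eq:child}, the squares have the types of the children of a single address. Thus the union is a square.

\paragraph{Infinite Assembly.}
Any square can be joined to its seven siblings. Repeating this leads to the address $\rho$. From then on the assembly is always child $o$, and the limit is $C_\infty$.
\end{proof}

\section{Matching Impossibility Results}\label{sec:imp}
With one hand, only single tiles are producible. For near perfect assembly we use the following result.

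\begin{theorem}[Chalk et al.~\cite{Cha}]\label{thm:lower}
At any temperature and any scale factor, no $h$-HAM system with $h<3$ assembles the non-tree Sierpinski triangle near perfectly, and none with $h<8$ assembles the Sierpinski carpet near perfectly.
\end{theorem}

Together with Theorems~\ref{thm:three}, \ref{thm:two} and~\ref{thm:eight}, this gives exact values.

\begin{corollary}
The hand complexity of $S_\infty$ is 2. The least number of hands for near perfect assembly is 3 for $S_\infty$ and 8 for $C_\infty$.
\end{corollary}

\section{Future Work}\label{sec:fut}
Our systems are optimal in hands and in scale, but the other resources remain open. The carpet system runs at temperature 4, and we do not know whether eight hands achieve near perfect assembly at temperature 2. The 6-handed triangle system of~\cite{Cha} has only 30 tile types, far fewer than ours. How many tile types are needed with three hands, or with two?

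A broader problem is to determine the hand complexity of a self-similar fractal from its generator. A concrete case is the ``H'' fractal, which is conjectured in~\cite{HOPS} to need only two hands. Absorbing unwanted assemblies as guests, as in Theorem~\ref{thm:two}, may help with other fractals that have narrow contacts.

\end{document}
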